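\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage[linktocpage]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[$S$-units in dynamical sequences]{$S$-units in dynamical sequences:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a rational self-map of a quasiprojective variety over a field $K$, let $f$ be a rational function on it, and let $G\le K^*$ be finitely generated. Bell, Chen, and Hossain proved that in characteristic zero the times $n$ with $f(\varphi^n(x_0))\in G$ form finitely many arithmetic progressions together with a set of Banach density zero. We give a short proof, valid in every characteristic, that needs neither the $S$-unit theorem, nor Szemer\'edi's theorem, nor any theory of linear recurrences. The same tools also yield their description of dense orbits along which $f$ always takes values in $G$.
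\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a quasiprojective variety over a field $K$ and let $\varphi\colon X\dashrightarrow X$ be a rational map. Given a starting point $x_0$, we write
\[ x_{n+1}:=\varphi(x_n)\qquad (n\ge 0), \]
and we call the orbit \emph{well defined} if no $x_n$ lies in the indeterminacy locus of $\varphi$. The values $f(x_n)$ of a rational function along such an orbit form a \emph{dynamical sequence}. In characteristic zero, a tail of the coefficient sequence of any $D$-finite power series is of this kind.

Motivated by theorems of P\'olya and B\'ezivin on power series with coefficients in a finitely generated multiplicative group, Bell, Chen, and Hossain \cite{BCH} determined how often a dynamical sequence can visit such a group. Their answer involves the \emph{Banach density} of a set $A\subseteq\N_0$,
\[ \delta(A):=\limsup_{|I|\to\infty}\frac{|A\cap I|}{|I|}, \]
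the limit being taken over intervals $I\subseteq \N_0$. The purpose of this note is to give an elementary proof of their main theorem.

\begin{thm}\label{thm:main}
Let $X$ be a quasiprojective variety over a field $K$, let $\varphi\colon X\dashrightarrow X$ and $f\colon X\dashrightarrow\PP^1$ be rational maps, and let $G$ be a finitely generated subgroup of $K^*$. Suppose that the orbit of $x_0\in X$ is well defined and that $f$ is defined at each of its points. Then
\[ N:=\{n\in\N_0 : f(x_n)\in G\} \]
is the union of finitely many arithmetic progressions and a set of Banach density zero.
\end{thm}

In characteristic zero this is \cite[Theorem 1.1]{BCH}, and in positive characteristic it is due to Bell and Ghioca \cite[Theorem 1.1]{BG}. The case $G=\{1\}$ is a weak form of the Dynamical Mordell--Lang Conjecture, established in \cite{BGT,Gig,Pet}. As observed in \cite{BCH}, the sequence $n+1$ and the group $\langle 2\rangle$ show that the exceptional set may be infinite.

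The proof in \cite{BCH} rests on the theorem on $S$-unit equations \cite{ESS}, and thus on the Subspace Theorem. It also uses Furstenberg's form of Szemer\'edi's theorem, the main result of \cite{BGT}, Roquette's unit theorem, a Fatou lemma for recurrences in abelian groups, and the Skolem--Mahler--Lech theorem. In positive characteristic, \cite{BG} replaces the $S$-unit theorem by an argument with discrete valuations and keeps the rest of that proof.

We invoke none of these results. For a set of times $A$ of positive density, consider the group $M(A)$ of all rational functions, on a suitable subvariety, that send $x_n$ into $G$ for almost all $n\in A$. The triangle inequality bounds the rank of $M(A)$ independently of $A$, and it follows that there is a maximal such group and that it is finitely generated. Since $A$ overlaps one of its translates in a set of positive density, maximality makes this group stable under an iterate of $\varphi$, which produces a progression. A second appeal to maximality shows that on this progression every function lands in $G$ either always or almost never.

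Two ingredients are adapted from earlier work. The rank bound (Lemma \ref{lem:dep}) is closest to \cite[Lemma 2.1]{BG}, from which it differs chiefly in admitting archimedean absolute values. These are needed in characteristic zero because discrete valuations do not detect algebraic units. The bound is also an instance of Runge's method; see Levin \cite[Theorem 4]{Lev} for a version in higher dimensions and \cite{CSTZ} for an earlier use in dynamics. The passage to a minimal subvariety, and the use of overlapping translates to show that it is periodic, come from Bell, Ghioca, and Tucker \cite[Lemma 2.1 and Proposition 3.1]{BGT}. What we add is that the same kind of extremal argument applies to the groups $M(A)$ and gives the whole theorem at once.

Our lemmas also lead quickly to the companion result \cite[Theorem 1.2]{BCH}. Its original proof uses Laurent's theorem \cite{Lau}, which we replace by a Wronskian computation.

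\begin{thm}\label{thm:torus}
In the setting of Theorem \ref{thm:main}, suppose that $K$ is algebraically closed of characteristic zero, that $X$ is irreducible, that the orbit of $x_0\in X(K)$ is Zariski dense, and that $N=\N_0$. Then for some $r\ge0$ there are a dominant rational map $\Theta\colon X\dashrightarrow\Gm^r$, defined at every $x_n$, and a dominant morphism $\Phi\colon\Gm^r\to\Gm^r$ such that
\[ \Theta\circ\varphi=\Phi\circ\Theta\qquad\text{and}\qquad f=g\circ\Theta, \]
where $g(t_1,\ldots,t_r)=Ct_1^{i_1}\cdots t_r^{i_r}$ with $C\in G$ and $i_1,\ldots,i_r\in\Z$.
\end{thm}

\subsection{Conventions} We write $\N_0=\{0,1,2,\ldots\}$. Varieties are reduced but may be reducible. A \emph{finitely generated field} is one that is finitely generated over its prime field. The \emph{rank} of an abelian group $\Gamma$ is $\dim_\Q(\Gamma\otimes\Q)$, and discrete valuations take their values in $\Z$. A real-valued function is \emph{bounded} if it is bounded both above and below.

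\subsection{Organization} Two lemmas on multiplicative groups are proved in \S\ref{sec:dep}, and Theorem \ref{thm:main} is deduced from them in \S\ref{sec:main}. The last section, \S\ref{sec:torus}, treats Theorem \ref{thm:torus} and plays no part in the proof of Theorem \ref{thm:main}.

\section{Absolute values and multiplicative dependence}\label{sec:dep}

This section contains all of the arithmetic that we need. We begin with a classical fact, proved in the same way as the easy half of Dirichlet's unit theorem. Recall that a discrete valuation extends to any finitely generated field extension, up to scaling: one takes the Gauss extension to a purely transcendental extension and then extends to a finite one.

\begin{lemma}\label{lem:abs}
Let $L$ be a finitely generated field and let $\Gamma\le L^*$ have finite rank. Then:
\begin{enumerate}
\item[(a)] there are absolute values $|\cdot|_1,\ldots,|\cdot|_s$ on $L$ such that every subset of $\Gamma$ on which all the functions $\log|\cdot|_i$ are bounded is finite;
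\item[(b)] $\Gamma$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many discrete valuations $v_j$ of $L$ whose common kernel $\Gamma_0$ in $\Gamma$ has the least possible rank. Every discrete valuation of $L$ vanishes on $\Gamma_0$, since otherwise adding it to the list would lower the rank.

Let $F$ be the prime field and let $E$ be its algebraic closure in $L$, which is a finite extension of $F$. If $t\in L$ is transcendental over $F$, then the $t$-adic valuation of $F(t)$ extends to $L$, so $t\notin\Gamma_0$. Hence $\Gamma_0\subseteq E$, and in positive characteristic $\Gamma_0$ is finite. In characteristic zero, every $\mathfrak p$-adic valuation of the number field $E$ extends to $L$, so $\Gamma_0$ consists of algebraic integers.

Take the absolute values $2^{-v_j(\cdot)}$. In characteristic zero, also extend each embedding $E\to\mathbb C$ to an embedding $\tau\colon L\to\mathbb C$ and take $|\tau(\cdot)|$. Suppose that the logarithms of all these are bounded on $T\subseteq\Gamma$. Each $v_j$ takes finitely many values on $T$, so $T$ meets only finitely many cosets $\gamma\Gamma_0$. Each set $\gamma^{-1}T\cap\Gamma_0$ is finite, because either $\Gamma_0$ is finite or this set consists of integers of $E$ with bounded conjugates. This proves (a).

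By (a), the homomorphism $\gamma\mapsto(\log|\gamma|_i)_i$ from $\Gamma$ to $\mathbb R^s$ has finite kernel and discrete image, which gives (b).
\end{proof}

The next lemma takes the place of the $S$-unit theorem. In dimension $d$, that theorem produces a multiplicative relation among $d+1$ functions \cite[Lemma 3.2]{BCH}. Any bound on the number of functions will do for us, and with more functions a relation is easy to find.

\begin{lemma}\label{lem:dep}
Let $K$ be a finitely generated field, let $G\le K^*$ be finitely generated, and let $|\cdot|_1,\ldots,|\cdot|_s$ be absolute values on $K$ given by Lemma \ref{lem:abs} for $G$. Let $V$ be an irreducible variety over $K$ of dimension $d$. Suppose that $h_1,\ldots,h_m\in K(V)^*$ are regular, with values in $G$, at every point of a Zariski dense set $\Sigma\subseteq V(K)$. If $m>sd$, then
\[ h^e:=h_1^{e_1}\cdots h_m^{e_m} \]
is a constant belonging to $G$ for some nonzero $e\in\Z^m$.
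\end{lemma}

\begin{proof}
Any $d+1$ elements of $K(V)$ are algebraically dependent over $K$. So for each $J\subseteq\{1,\ldots,m\}$ of size $d+1$ we may fix a relation
\[ \sum_\alpha c_{J,\alpha}h^\alpha=0,\qquad c_{J,\alpha}\in K^*, \]
where $\alpha$ runs over $q_J\ge2$ distinct vectors of $\Z^m$ supported in $J$. Evaluate this relation at $x\in\Sigma$, where none of its terms vanishes. If $\alpha\ne\beta$ index the largest and the second largest term for $|\cdot|_i$, then the triangle inequality gives
\begin{equation}\label{eq:two}
1\le\left|\frac{c_{J,\alpha}}{c_{J,\beta}}\,h^{\alpha-\beta}(x)\right|_i\le q_J .
\end{equation}
Thus each $x\in\Sigma$ assigns a pair $(\alpha,\beta)$ to every $(i,J)$. There are finitely many possible assignments and $V$ is irreducible, so after replacing $\Sigma$ by a Zariski dense subset we may assume that the assignment does not depend on $x$.

Consider the subgroups
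\[ \Lambda_i:=\{e\in\Z^m : x\mapsto\log|h^e(x)|_i\text{ is bounded on }\Sigma\}. \]
By \eqref{eq:two}, for every $J$ the group $\Lambda_i$ contains a nonzero vector supported in $J$. Any $d+1$ of the standard generators of $\Z^m/\Lambda_i$ are therefore dependent, so this quotient has rank at most $d$. As $m>sd$, the map $\Z^m\to\prod_i\Z^m/\Lambda_i$ kills some $e\ne0$. By the choice of the absolute values, $h^e(\Sigma)$ is a finite subset of $G$. Since $\Sigma$ is dense and $V$ is irreducible, $h^e$ is a constant in $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Call a subset of $\N_0$ \emph{null} if its Banach density is zero and \emph{large} otherwise. ``Almost all'' means all outside a null set. Since $\delta$ is subadditive and invariant under translation, a finite union of null sets is null and a translate of a large set is large. We first construct one progression that works for all functions at once, and then cover a tail of $\N_0$ by its translates.

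\subsection{One progression for all functions}

\begin{prop}\label{prop:P}
Let $X$ be a quasiprojective variety over a finitely generated field $K$, let $x_0\in X(K)$ have a well-defined orbit under $\varphi\colon X\dashrightarrow X$, and let $G\le K^*$ be finitely generated. Then there is a progression $P=b+k\N_0$, with $k\ge1$, that has the following property. For every $K$-morphism $g$ from an open set containing the orbit to $\PP^1$, the set $\{n\in P : g(x_n)\in G\}$ is either null or equal to $P$.
\end{prop}

The only combinatorial input is the qualitative part of \cite[Lemma 2.1]{BGT}.

\begin{lemma}\label{lem:shift}
If $A$ is large, then $\{n\in A : n+k\in A\}$ is large for some $k\ge1$.
\end{lemma}

\begin{proof}
Suppose that all these sets are null. Removing those with $k\le q$ from $A$ leaves a set of the same density whose elements are more than $q$ apart. Hence $\delta(A)\le1/q$ for every $q\ge1$, a contradiction.
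\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:P}]
\emph{Step 1: a minimal subvariety.} Since $X$ is noetherian, there is a minimal closed subset $V$ for which $R:=\{n : x_n\in V\}$ is large. A proper closed subset of $V$ contains $x_n$ only for a null set of $n$. It follows that $V$ is irreducible and that:
\begin{enumerate}
\item[(i)] $\{x_n : n\in A\}$ is Zariski dense in $V$ for every large $A\subseteq R$;
\item[(ii)] each $h\in K(V)$ is regular at $x_n$ for almost all $n\in R$.
\end{enumerate}

\emph{Step 2: a maximal group.} For a large set $A\subseteq R$, let $M(A)$ be the set of $h\in K(V)^*$ such that, for almost all $n\in A$, the function $h$ is regular at $x_n$ and $h(x_n)\in G$. This is a group containing $G$, and $M(B)\supseteq M(A)$ whenever $B\subseteq A$ is large.

By (i) and Lemma \ref{lem:dep}, any $s\dim V+1$ elements of $M(A)$ are multiplicatively dependent modulo $G$. So every $M(A)$ has rank at most $\operatorname{rank}G+s\dim V$, and so does the union of any ascending chain of such groups. By Lemma \ref{lem:abs}(b), applied in the field $K(V)$, these groups and these unions are finitely generated. In particular every ascending chain stabilizes. We may therefore fix a large $A\subseteq R$ such that $M:=M(A)$ is maximal among all the groups $M(A')$ with $A'\subseteq R$ large.

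\emph{Step 3: invariance.} By Lemma \ref{lem:shift} there is $k\ge1$ such that $B:=\{n\in A : n+k\in A\}$ is large. The iterate $\varphi^k$ is a morphism on an open set containing the orbit. It maps $\{x_n : n\in B\}$ onto $\{x_n : n\in B+k\}$, and both sets are dense in $V$ by (i). Hence $\varphi^k$ restricts to a dominant rational map $\psi\colon V\dashrightarrow V$, which is defined at $x_n$ for every $n\in R$ and sends it to $x_{n+k}$. In particular $R+k\subseteq R$.

Let $h\in M$. Since $B+k\subseteq A$, for almost all $n\in B$ the function $h$ is regular at $\psi(x_n)=x_{n+k}$ with value in $G$. That is, $h\circ\psi\in M(B)$. But $M(B)=M$ by maximality, so
\begin{equation}\label{eq:stable}
h\circ\psi\in M\qquad\text{for all }h\in M.
\end{equation}

\emph{Step 4: the progression.} As $M$ is finitely generated, there is $b\in A$ such that the members of a generating set, and hence all elements of $M$, are regular at $x_b$ with values in $G$. Put $P:=b+k\N_0\subseteq R$. If $h\in M$, viewed as a rational map to $\PP^1$, is defined at $x_{b+kj}$, then \eqref{eq:stable} gives
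\begin{equation}\label{eq:all}
h(x_{b+kj})=(h\circ\psi^j)(x_b)\in G.
\end{equation}
Together with (ii), this shows that $M\subseteq M(P)$.

Now let $g$ be as in the statement and suppose that $C:=\{n\in P : g(x_n)\in G\}$ is large. The restriction $g|_V$ is not identically $0$ or $\infty$, and it belongs to $M(C)$. Since $M(C)\supseteq M(P)\supseteq M$, maximality gives $g|_V\in M$. As $g$ is defined at every point of the orbit, \eqref{eq:all} shows that $C=P$.
\end{proof}

\subsection{Translates of the progression}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $N$ depends only on the sequence $f(x_n)$ and on $G$. We may thus enlarge $K$ so that $x_0\in X(K)$, and then replace it by a finitely generated subfield that contains $G$ and over which $X$, $x_0$, the maps $\varphi$ and $f$, and their domains are defined.

Let $P=b+k\N_0$ be given by Proposition \ref{prop:P}. Taking $g=f\circ\varphi^j$ for $0\le j<k$, we find that each of the progressions $P+j$ either lies in $N$ or meets $N$ in a null set. These $k$ progressions cover all $n\ge b$, and the theorem follows.
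\end{proof}

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}

The maps $\Theta$ and $\Phi$ come directly from \S\ref{sec:dep}. To show that $\Theta$ is dominant we use a weak form of the known finiteness theorem for unit equations over function fields. The Wronskian argument for it goes back to Brownawell and Masser \cite{BM} and Voloch \cite{Vol}.

\begin{lemma}\label{lem:wr}
Let $K$ be algebraically closed of characteristic zero, let $L/K$ be a finitely generated field extension, let $H\le L^*$ be finitely generated, and let $\ell\ge1$. Then there is a finite set of cosets of $K^*$ whose union contains $w_1,\ldots,w_\ell$ whenever these are $K$-linearly independent elements of $K^*H$ with $w_1+\cdots+w_\ell=1$.
\end{lemma}

\begin{proof}
The partial derivatives with respect to a transcendence basis of $L/K$ commute, and their common field of constants is $K$. Let $\mathcal D$ be the finite set of monomials of degree less than $\ell$ in these derivations. Let $h_1,\ldots,h_r$ generate $H$. For $\Delta\in\mathcal D$ and $w=ch^e$ with $c\in K^*$, the Leibniz rule shows that $\Delta w/w$ is a polynomial in $e\in\Z^r$ whose coefficients lie in $L$ and do not depend on $w$. So all these quotients lie in one finite-dimensional $K$-subspace $W_0\subseteq L$, which contains $1$. Let $W$ be the span of the products of $\ell$ elements of $W_0$.

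Let $w_1,\ldots,w_\ell$ be as in the statement. The Wronskian criterion \cite[Chapter II, \S1, Theorem 1]{Kol} says that, since they are linearly independent over the constants, $\det(\Delta_jw_i)\ne0$ for some $\Delta_1,\ldots,\Delta_\ell\in\mathcal D$. Applying Cramer's rule to
\[ \sum_{i=1}^\ell\frac{\Delta_jw_i}{w_i}\,w_i=\Delta_j(1)\in\{0,1\}\qquad(1\le j\le\ell), \]
we see that each $w_i$ is a quotient of two nonzero elements of $W$.

A discrete valuation of $L$ that is trivial on $K$ takes finitely many values on $W\setminus\{0\}$, because elements with distinct valuations are linearly independent over $K$. It therefore takes finitely many values on all the possible $w_i$. Choose finitely many such valuations whose common kernel in $H$ has least rank. As in Lemma \ref{lem:abs}, this kernel contains no element transcendental over $K$, so it lies in $K^*$. These valuations thus determine an element of $K^*H$ up to a factor in $K^*$, and the lemma follows.
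\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
If $X$ is a point we take $r=0$. Otherwise $\{x_n : n\ge1\}$ is dense, so $\varphi$ is dominant and $\sigma h:=h\circ\varphi$ defines an injective $K$-algebra endomorphism of $K(X)$. Let $H$ be the group generated by $G$ and the functions $\sigma^nf$ for $n\ge0$. Its elements are regular, with values in $G$, at every $x_n$; in particular $H\cap K^*=G$. Lemmas \ref{lem:dep} and \ref{lem:abs}(b), applied over a finitely generated field of definition, show that $H$ is finitely generated. The group $H/G\subseteq K(X)^*/K^*$ is torsion-free because $K$ is algebraically closed.

Lift a basis of $H/G$ to $h_1,\ldots,h_r\in H$ and put $\Theta:=(h_1,\ldots,h_r)$. The functions $f$ and $\sigma h_i$ lie in $H$, so they are Laurent monomials in $h_1,\ldots,h_r$ with coefficients in $G$. These monomials define $g$ and $\Phi$. Since $\sigma$ is injective on $H/G$, the exponent matrix of $\Phi$ is nonsingular and $\Phi$ is dominant.

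Suppose that $\Theta$ is not dominant, so that the monomials $h^e$ are linearly dependent over $K$. Dividing a shortest relation by one of its terms, we obtain $w_1+\cdots+w_\ell=1$, where the $w_i\in K^*H$ are nonconstant and linearly independent over $K$. For every $n$, the functions $\sigma^nw_1,\ldots,\sigma^nw_\ell$ have the same properties. By Lemma \ref{lem:wr} there are $n\ge0$, $k\ge1$, and $\lambda_i\in K^*$ with $\sigma^{n+k}w_i=\lambda_i\sigma^nw_i$ for all $i$. Both tuples sum to $1$, so linear independence forces every $\lambda_i$ to equal $1$. The nonconstant function $\sigma^nw_1$ is then fixed by $\sigma^k$, and so it takes at most $k$ values on the orbit. This is impossible, as the orbit is dense and $X$ is irreducible.
\end{proof}

\end{document}
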